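\documentclass[a4paper,12pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title[A counting proof of a nonexistence criterion]{A counting proof of a nonexistence criterion for Butson Hadamard matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Czifra, Matolcsi and Sz\"oll\H{o}si showed, by three successive averaging steps, that a Butson Hadamard matrix $BH(n,q)$ gives rise to a highly symmetric positive definite function. We prove their theorem in full with no averaging, by giving such a function directly as an incidence count.

We also replace two of their applications, one of them computer-assisted, by a single short calculation. It excludes $BH(p+2,2^\alpha p^\beta)$ matrices for every odd prime $p$.
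\end{abstract}

\maketitle

\section{Introduction}

A square matrix of order $n$ over the complex $q$th roots of unity is called a Butson Hadamard matrix, or a $BH(n,q)$, if its rows are pairwise orthogonal \cite{but}. It is not known in general which parameters $(n,q)$ occur. Obstructions have been obtained from vanishing sums of roots of unity \cite{LL}, determinants \cite{W}, parity \cite{BBS}, and most recently from Gram matrices of entrywise powers \cite{BCNS}.

\medskip

Czifra, Matolcsi and Sz\"oll\H{o}si \cite[Theorem~1]{CMS} gave a necessary condition of linear programming type, building on \cite{M}. Their proof starts from the function counting the quotients of the rows of one matrix. This function is averaged over coordinate permutations, then over scalars, and then over the automorphisms of $\Z_q$. Its normalization, its support and the sign of its Fourier transform are carried through each step, and the second step uses a separate character sum lemma. In Section~\ref{sec2} we count over \emph{all} $BH(n,q)$ matrices at once. This family already has the required symmetries, so the averaging steps and the lemma disappear. One function remains, and its Fourier transform is found in one line.

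The principle behind that line is classical. It is the sum of squares in Delsarte's inequalities \cite{D}, also used in \cite{M} and \cite{CMS}. We apply it in the form familiar from Bose's proof of Fisher's inequality \cite{Bose}: the numbers of blocks through pairs of points form a Gram matrix. Our blocks are the Butson Hadamard codes of \cite{ABE}, written multiplicatively. For the usual approach by averaging, on general Cayley graphs, see \cite{DLV}. Our contribution to the proof is the choice of the function.

\medskip

In \cite{CMS} the criterion is applied to $BH(p+2,2p)$ by enumerating an orbit, and to $BH(5,12)$ by evaluating two orbit sums on a computer. In Section~\ref{sec3} we obtain both results, in greater generality, from one identity between power sums. The constructions in \cite[Sections~3--4]{CMS} are not treated here.

\section{A counting proof of the necessary condition for $BH(n,q)$}\label{sec2}

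We keep the notation of \cite{CMS}. Let $q\ge 2$, let $\zeta_q:=\exp(2\pi\mathbf{i}/q)$, and let $\Omega_q$ be the group of $q$th roots of unity. The coordinate-wise product $x\circ y$ makes $\Omega_q^n$ a group, with identity $e:=[1,\dots,1]$ and with the conjugate $\overline{x}$ as the inverse of $x$. Put $e_a:=[a,\dots,a]$ for $a\in\Omega_q$, and let $ORT$ be the set of vectors in $\Omega_q^n$ orthogonal to $e$. The Fourier transform of a function $g$ on $\Omega_q^n$ is
\[\widehat{g}(z):=\sum_{x\in\Omega_q^n}g(x)x^z,\qquad\text{where } x^z:=\prod_{k=1}^n x_k^{z_k},\quad z\in\Z_q^n.\]
For an integer $r$ coprime to $q$, put $x^r:=[x_1^r,\dots,x_n^r]$. We write $x\cong y$ if $y=(a\cdot\tau(x))^r$ for some such $r$, some $a\in\Omega_q$, and some permutation $\tau$ of the coordinates.

\medskip

Suppose that there is at least one $BH(n,q)$ matrix. By a \textit{block} we mean a set
\[B=\{a h_i\colon a\in\Omega_q,\ 1\le i\le n\},\]
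where $h_1,\dots,h_n$ are the rows of any $BH(n,q)$ matrix. A block has $nq$ elements, any two of which are proportional or orthogonal. Each of the bijections
\begin{equation}\label{maps}
x\mapsto x\circ u\quad(u\in\Omega_q^n),\qquad x\mapsto\tau(x),\qquad x\mapsto x^r
\end{equation}
of $\Omega_q^n$ preserves proportionality and orthogonality, and hence permutes the blocks. (For the last map, apply the automorphism $\zeta_q\mapsto\zeta_q^r$ of $\mathbb{Q}(\zeta_q)$ to the equation $\sum_k x_k\overline{y}_k=0$.)

Let $N(x)$ be the number of blocks containing both $x$ and $e$. Taking $u=\overline{y}$ in \eqref{maps}, we see that exactly $N(x\circ\overline{y})$ blocks contain both $x$ and $y$. In particular, every vector lies in $N(e)$ blocks, so $N(e)>0$. Define
\begin{equation}\label{def}
g(x):=\frac{N(x)}{qN(e)}\ge 0.
\end{equation}
This function has the following properties.
\begin{itemize}
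\item[(i)] A block containing $e$ contains every $e_a$, so $g(e_a)=1/q$.
\item[(ii)] A vector sharing a block with $e$ is proportional or orthogonal to $e$, so $g$ vanishes at all other vectors.
\item[(iii)] Blocks are closed under multiplication by $a\in\Omega_q$, and the last two maps in \eqref{maps} fix $e$, so $g(ax)=g(\tau(x))=g(x^r)=g(x)$.
\item[(iv)] Each of the $N(e)$ blocks containing $e$ has $nq$ elements, so $\sum_x g(x)=n$.
\item[(v)] For every $z\in\Z_q^n$, summing over all blocks $B$ and expanding the squares gives
\[0\le\sum_B\Bigl|\sum_{x\in B}x^z\Bigr|^2=\sum_{x,y\in\Omega_q^n}N(x\circ\overline{y})\,(x\circ\overline{y})^z=q^{n+1}N(e)\,\widehat{g}(z).\]
\end{itemize}
This completes the proof of the criterion, which we now record.

\begin{theorem}[{\cite[Theorem~1]{CMS}}]\label{main}
Suppose that there is a $BH(n,q)$ matrix. Then some nonnegative function $g\colon\Omega_q^n\to\R$ satisfies all of the following:
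\begin{itemize}
\item[(i)] $g(e_a)=1/q$ for every $a\in\Omega_q$;
\item[(ii)] $g$ vanishes outside $ORT\cup\{e_a\colon a\in\Omega_q\}$;
\item[(iii)] $g(x)=g(y)$ whenever $x\cong y$;
\item[(iv)] $\sum_{x\in\Omega_q^n}g(x)=n$;
\item[(v)] $\widehat{g}(z)\ge 0$ for every $z\in\Z_q^n$.
\end{itemize}
\end{theorem}

We remark that the function \eqref{def} depends only on $n$ and $q$. If information about one particular matrix is wanted, the same argument applies to the smallest family of blocks which contains the block of that matrix and is closed under the maps \eqref{maps}. The resulting function is then supported on the $\cong$-classes of its row quotients $h_i\circ\overline{h}_j$.

\section{On the nonexistence of $BH(p+2,2^\alpha p^\beta)$}\label{sec3}

Theorem~\ref{main} can be applied without listing the $\cong$-classes or finding their sizes, provided that we have a polynomial which is constant on $ORT$. The next lemma is a special case of the standard dual form of Delsarte's bound \cite{D}.

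\begin{lemma}\label{L1}
Let $F(x)$ be a sum of monomials $x^z$, each with $\sum_k z_k\equiv 0\pmod q$, and suppose that $F$ takes the constant real value $c$ on $ORT$. If there is a $BH(n,q)$ matrix, then $F(e)+(n-1)c\ge 0$.
\end{lemma}

\begin{proof}
Take $g$ from Theorem~\ref{main}. It has total mass $1$ on the vectors $e_a$, where $F(e_a)=F(e)$, and its remaining mass $n-1$ lies on $ORT$. Hence $F(e)+(n-1)c=\sum_x g(x)F(x)$. The right-hand side is a sum of values of $\widehat{g}$, so it is nonnegative.
\end{proof}

We need one published fact about vanishing sums \cite[Corollary~3.4]{LL}. If $q=2^\alpha p^\beta$, with $p$ an odd prime and $\alpha,\beta\ge1$, then the coordinates of every $x\in ORT$ can be partitioned into \textit{pairs} $b,-b$ and \textit{$p$-cycles} $a,a\zeta_p,\dots,a\zeta_p^{p-1}$.

\medskip

The following theorem contains both \cite[Theorem~3]{CMS}, on $BH(p+2,2p)$, and \cite[Theorem~4]{CMS}, on $BH(5,12)$. The case $\alpha=1$ is due to Banica, Bichon and Schlenker \cite[Theorem~7.9]{BBS}, and the case $p=3$ is a consequence of Haagerup's classification in order $5$ \cite{H}. We are not aware of an earlier proof of the other cases.

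\begin{theorem}[cf.~\cite{BBS}, \cite{CMS}, \cite{H}]\label{app}
Let $p$ be an odd prime, and let $\alpha,\beta\ge 1$. Then no $BH(p+2,2^\alpha p^\beta)$ matrix exists.
\end{theorem}

\begin{proof}
Put $n:=p+2$ and $s_m:=\sum_{k=1}^n x_k^{-m}$, and consider
\[F(x):=x_1\cdots x_n\sum_{i\ne j}x_i^{-p}x_j^{-2}=x_1\cdots x_n\,(s_ps_2-s_{p+2}).\]
This is a sum of $n(n-1)$ monomials of total degree $0$, so $F(e)=n(n-1)$.

Let $x\in ORT$. As $n$ is odd and $n<3p$, the coordinates of $x$ form exactly one $p$-cycle $a,a\zeta_p,\dots,a\zeta_p^{p-1}$ and one pair $b,-b$. The cycle contributes to $s_m$ only when $p\mid m$, and the pair only when $m$ is even. Therefore
\[x_1\cdots x_n=-a^pb^2,\qquad s_p=pa^{-p},\qquad s_2=2b^{-2},\qquad s_{p+2}=0,\]
and so $F(x)=-2p$. If the matrix existed, Lemma~\ref{L1} would give
\[0\le n(n-1)-2p(n-1)=(p+1)(2-p),\]
which is false for $p>2$.
\end{proof}

The polynomial $F$ was suggested by the vector $z_0=[1,1,1,10,11]$ used in \cite{CMS} for $BH(5,12)$. In that case the exponents of $F$ are the $20$ permutations of $z_0$, and the calculation above reads $20\,\widehat{g}(z_0)=-4$. This agrees with the value $\widehat{g}(z_0)=-1/5$ obtained there by computer.

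\medskip

One may ask for an analogue of Theorem~\ref{app} in which $2$ is replaced by a second odd prime. Theorem~\ref{main} alone cannot give this in general: according to \cite[Section~2]{CMS}, a nonnegative function satisfying (i)--(v) exists for $(n,q)=(8,15)$.

\end{document}
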